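\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

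\title{\bf Band edge localization on quantum graphs\\ with singularly distributed edge lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the Laplacian with $\delta$-type vertex conditions on the metric graph over $\ZZ^d$, $d\ge2$, with independent identically distributed edge lengths. For every non-zero coupling constant and every non-constant length distribution with compact support in $(0,\infty)$, Bernoulli distributions included, we prove spectral and strong dynamical localization at the bottom of the spectrum. More generally, strong dynamical localization holds at a band edge if and only if it lies outside an explicit class of critical band edges. An assumption on the distribution is needed only for band edges in the Dirichlet spectrum. It holds for all finitely supported and all H\"older continuous distributions.
\end{abstract}

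\section{Introduction}

Near the boundaries of its spectrum, a random Schr\"odinger operator is expected to have pure point spectrum with exponentially decaying eigenfunctions, whatever the law of the disorder. For regular laws this is proved by the multiscale analysis of Fr\"ohlich and Spencer \cite{FS} or by fractional moments \cite{AM}. Laws with atoms are much harder in dimension $d\ge2$, because the usual Wegner estimate is lost. Bernoulli potentials were treated by Bourgain and Kenig \cite{BK} in the continuum, see also \cite{GK}. On the lattice they were treated by Ding and Smart \cite{DS} for $d=2$, by Li and Zhang \cite{LZ} for $d=3$, and recently by Li, Liu and Zhang \cite{LLZ} for all $d$.

For quantum graphs over $\ZZ^d$, localization is known for random potentials on the edges \cite{EHS}, random vertex couplings \cite{KP1} and random edge lengths \cite{KP}. The last paper, by Klopp and Pankrashkin, is our starting point. It assumes that the lengths have a Lipschitz density. It proves localization at the positive band edges outside the Dirichlet spectrum, and at the bottom of the spectrum when the coupling constant is positive, or negative with small or large modulus. Further Wegner estimates for random lengths were obtained in \cite{LPPV} for smooth laws and in \cite{Sa} for laws without atoms. For $d=1$ arbitrary laws are covered by \cite{DFHKS}. Localization for Bernoulli laws on quantum graphs is listed as an open question in \cite{LPPV}, and we know of no result for atomic length distributions when $d\ge2$.

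The present paper treats arbitrary length distributions and all coupling constants. It also treats the band edges in the Dirichlet spectrum, under a mild local condition. Some band edges turn out to be exceptional, and we show that strong dynamical localization fails there.

The proofs in \cite{BK,DS,LZ,LLZ} combine quantitative unique continuation with a Sperner-type lemma, which rests on monotonicity. A change of length, however, is an off-diagonal perturbation of rank two, and in general it has no sign. We follow instead an idea of Imbrie \cite{Im}: reveal the disorder layer by layer around a resonance, and remove the resonant eigenvalues one at a time (see also \cite{LSZ} for a martingale argument in a hierarchical model). Imbrie needs a law with many values. Two observations let us work with two values. First, the place where resampling is effective can be predicted from the revealed layers, up to a number of possibilities that is polynomial in the \emph{previous} scale. This suffices if the scales grow like a high power. Second, a determinant identity on a plaquette replaces monotonicity. The only unique continuation we use is the elementary cone property.

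\section{The random length model and the main results}

Let $d\ge2$ and let $h_1,\dots,h_d$ be the standard basis of $\ZZ^d$. Each edge $e=(x,x+h_j)$ is identified with a segment $[0,l_e]$. The lengths $l_e$ are independent with common law $\mu$. We assume only that the support $S$ of $\mu$ is a compact subset of $(0,\infty)$ with at least two points. For $\alpha\in\RR$, the operator $H=H^\omega$ acts in $\bigoplus_eL^2[0,l_e]$ as $f\mapsto-f''$. Its domain consists of the $f\in\bigoplus_eH^2[0,l_e]$ that are continuous at each vertex $v$ and whose outgoing derivatives at $v$ add up to $\alpha f(v)$. We write $|x|$ for the maximum norm, and $\chi_x$ for the indicator function of the $d$ edges starting at $x$.

Put $a=\alpha/(2d)$ and introduce the entire functions of $E$
\[
s(E,l)=\frac{\sin l\sqrt E}{\sqrt E},\qquad \eta(E,l)=\cos l\sqrt E+a\,s(E,l).
\]
They satisfy
\begin{equation}\label{eq-id}
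\eta^2-1=2a\eta s-(a^2+E)s^2 .
\end{equation}
As checked in Section \ref{sec-msa}, the almost sure spectrum of $H$ is
\begin{equation}\label{eq-spec}
\Sigma=\{E:\ |\eta(E,l)|\le1\text{ for some }l\in S\}.
\end{equation}
A \emph{band edge} is a boundary point $E_0$ of $\Sigma$. At such a point $|\eta(E_0,l)|\ge1$ for all $l\in S$. Define the finite sets
\[
Z_\pm=\{l\in S:\ s(E_0,l)=0,\ \eta(E_0,l)=\pm1\},\qquad Z=Z_+\cup Z_- .
\]
Thus $Z$ is empty unless $E_0$ is a Dirichlet eigenvalue of a segment with length in $S$, which is the situation excluded in \cite{KP}. We use the following condition.
\begin{itemize}
\item[(H)] There are $C,\tau>0$ such that $\mu(J\setminus Z)\le C|J|^\tau$ for all intervals $J$ in some neighborhood of $Z$.
\end{itemize}
It is void if $Z=\emptyset$. It always holds if $\mu$ is finitely supported, H\"older continuous, or a mixture of the two.

Let $p_c$ be the threshold of bond percolation on $\ZZ^d$. We call $E_0$ \emph{critical} in the following two cases:
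\begin{itemize}
\item[(i)] $Z=\emptyset$, and $\eta(E_0,\cdot)$ is identically $1$ or identically $-1$ on $S$;
\item[(ii)] one of the numbers $\mu(Z_+)$, $\mu(Z_-)$ is zero and the other is at least $p_c$.
\end{itemize}
Finally, for an interval $I\ni E_0$ let
\[
\cC_I(x,y)=\sup_g\|\chi_x\,g(H)\,\chi_y\|,
\]
where $g$ runs over the Borel functions with $|g|\le1$ that vanish outside $I\setminus\{E_0\}$. This quantity controls the time evolution in $I$, apart from the stationary states of energy $E_0$. Our main result is the following.

\begin{theorem}\label{th-main}
Let $E_0$ be a band edge satisfying \textup{(H)}.

\textup{(a)} If $E_0$ is not critical, there is an open interval $I\ni E_0$ in which the spectrum of $H$ is almost surely pure point. The eigenfunctions with eigenvalues in $I\setminus\{E_0\}$ decay exponentially, and $\ker(H-E_0)$ is spanned by compactly supported functions. Moreover, for some $C,\zeta>0$,
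\begin{equation}\label{eq-sdl}
\EE\,\cC_I(x,y)\le Ce^{-|x-y|^\zeta},\qquad x,y\in\ZZ^d .
\end{equation}

\textup{(b)} If $E_0$ is critical, then for every open interval $I\ni E_0$ there is $p$ with $\sum_y|y|^p\,\EE\,\cC_I(0,y)=\infty$.
\end{theorem}

Suppose $\alpha\ne0$. In case (i), the identity \eqref{eq-id} shows that $s(E_0,l)$ and $\cos l\sqrt{E_0}$ are constant on $S$. Hence $E_0>0$, and all lengths are congruent modulo $2\pi/\sqrt{E_0}$. In particular, critical band edges occur only for laws with atoms. Also, $\eta(\cdot,\max S)$ has a zero below $(\pi/\max S)^2$. So at $E_0=\inf\Sigma$ the set $Z$ is empty and the congruence is impossible. For $\alpha=0$ one has $\Sigma=[0,\infty)$ and $\eta(0,\cdot)=1$. This gives

\begin{theorem}\label{th-cor}
If $\alpha\neq0$, the conclusions of Theorem \ref{th-main}\textup{(a)} hold at $\inf\Sigma$ for every $\mu$, and at every band edge if $\mu$ is H\"older continuous. If $\alpha=0$, then \eqref{eq-sdl} fails at the only band edge $E_0=0$, for every $\mu$.
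\end{theorem}

\begin{rem}
For finitely supported laws Theorem \ref{th-main} decides every band edge. For example, if $S=\{1,2\}$ and $\alpha\ne0$, then $\pi^2$ is a non-critical band edge and $4\pi^2$ is a critical one.

Two questions remain open. We prove nothing at band edges where (H) fails, and we do not know whether (H) is needed. Also, part (b) does not determine the spectral type near a critical band edge.
\end{rem}

\section{Multiscale analysis and the discrete operator}\label{sec-msa}

The constants $C,c>0$ depend only on $d,\alpha,\mu,E_0$. Functions are real unless stated otherwise, $\|\cdot\|$ is the $\ell^2$ or $L^2$ norm, and $\Lambda_n(x)=\{y:|y-x|\le n\}$. An edge \emph{meets} a set of vertices if one of its endpoints lies in that set.

As in \cite{KP}, we pass to the vertex values. A \emph{solution} at energy $E$ is a function that satisfies $-f''=Ef$ and the vertex conditions. If $s(E,l_e)\ne0$ for all $e$, then $f$ is determined by its restriction $u$ to the vertices, and the vertex conditions read $Au=0$, where
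\[
Au(v)=\sum_{e=vw}\frac{\eta(E,l_e)u(v)-u(w)}{s(E,l_e)} .
\]
If $\inf_e|s(E,l_e)|>0$, then $E\in\spec H$ if and only if $0\in\spec A$, see \cite{BGP} and \cite[Section 3]{KP}.

Suppose that $|\eta(E,l)|\ge1$ and $s(E,l)\ne0$. Then the sign $\varsigma=\varsigma(E)$ of $\eta/s$ does not depend on $l$. Indeed, for $E>-a^2$ it equals $\sign a$ by \eqref{eq-id}, and for $E\le-a^2$ one has $\eta/s=\sqrt{-E}\coth(l\sqrt{-E})+a>0$. Therefore an edge $vw$ of length $l$ contributes to $\varsigma\langle u,Au\rangle$ the non-negative amount
\begin{equation}\label{eq-form}
\frac{(u(v)-\sigma u(w))^2}{|s|}+\frac{|\eta|-1}{|s|}\big(u(v)^2+u(w)^2\big),\qquad\sigma=\sign\eta .
\end{equation}
If $|\eta(E,\cdot)|>1$ on $S$, it follows that $\varsigma A\ge c>0$, so $E\notin\spec H$. If $|\eta(E,l)|\le1$ for some $l\in S$, the graph with all lengths equal to $l$ carries a plane wave of energy $E$. Truncating it on large cubes where all lengths are close to $l$ gives a Weyl sequence. This proves \eqref{eq-spec}.

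Let $0<m\le1$. A cube $\Lambda$ of radius $n$ is called \emph{$m$-good} at energy $E$ if $|s(E,l_e)|\ge e^{-2\sqrt n}$ for all edges meeting $\Lambda$, and
\begin{equation}\label{eq-good}
|u(x)|\le e^{\sqrt n}\max_ye^{-m|x-y|}|Au(y)|
\end{equation}
for all $x\in\Lambda$ and all $u$ supported in $\Lambda$. This event depends only on the edges meeting $\Lambda$.

We now fix the setting of one step of the multiscale analysis. Let $\delta_0$ be small, $n$ large, $\kappa=10d+26$, and
\begin{gather*}
n^\kappa\le N<(n+1)^\kappa,\qquad K=e^{\sqrt n},\qquad K^{-1}\le|E-E_0|\le\delta_0,\\
n^{-1/4}\le m\le1,\qquad m'=m-n^{-1/3}.
\end{gather*}
We consider $A$ on a discrete torus $\TT$ whose side is a multiple of $n^3$ between $5N$ and $6N$. Let $D\subset\TT$ be a non-empty union of at most $n$ cubes of radius $2n+1$, so that $|D|\le Cn^{d+1}$. Let $\Omega_D$ be the event that $|s(E,l_e)|\ge K^{-2}$ for all edges of $\TT$ and that $\Lambda_n(x)$ is $m$-good for all $x\notin D$. On $\Omega_D$ the entries of $A$ are at most $CK^2$.

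\begin{theorem}[The Wegner estimate]\label{th-weg}
For any $\mu$, the probability that $\Omega_D$ occurs and that $\|u\|_\infty>\exp(n^{5d+10})\|Au\|_\infty$ for some $u$ is at most $e^{-n^2}$.
\end{theorem}

\begin{theorem}[The initial scale estimate]\label{th-ini}
Let $E_0$ be a band edge satisfying \textup{(H)}, and let $\delta>0$ be small.

\textup{(a)} With $J_\delta=\{E:0<|E-E_0|<\delta\}$ one has $\EE\tr\chi_0\one_{J_\delta}(H)\le C\delta^c$.

\textup{(b)} Suppose that $E_0$ is not critical. There is $\zeta>0$ such that, if $|E-E_0|=\delta$ and $\lceil\log^2\delta\rceil\le n\le\lceil\log^2\delta\rceil^\kappa$, then a cube of radius $n$ is $2n^{-1/4}$-good with probability at least $1-e^{-n^\zeta}$.
\end{theorem}

These theorems are proved in Sections \ref{sec-weg} and \ref{sec-ini}. The next lemma turns norm bounds into decay. We write $A_\lambda=A+\lambda\one_D$, and $D^\rho$ for the $\rho$-neighborhood of $D$.

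\begin{lemma}\label{lem-glue}
The following holds on $\Omega_D$.

\textup{(a)} If $\phi$ is $m'$-Lipschitz, then $\|e^\phi u\|_\infty\le2K\|e^\phi Au\|_\infty+\|e^\phi\one_Du\|_\infty$ for all $u$.

\textup{(b)} Let $0\le\lambda\le K$ and $R\ge1$, and let $\rho\ge n$ be an integer with $RK^5\le e^{m'\rho}$. Suppose that $\|u\|_\infty\le R\|A_\lambda u\|_\infty$ for all $u$ supported in $D^\rho$. Then, for all $u$ and $x$,
\[
|u(x)|\le e^{8n\rho}\max_ye^{-m'|x-y|}|A_\lambda u(y)| .
\]
\end{lemma}

\begin{proof}
(a) For $x\notin D$, apply \eqref{eq-good} to $\one_{\Lambda_n(x)}u$:
\[
|u(x)|\le K\max_ye^{-m|x-y|}|Au(y)|+CK^3e^{-mn}\max_{|z-x|\le n+1}|u(z)| .
\]
Since $CK^3e^{-mn+m'(n+1)}\le\frac12$, we get $e^{\phi(x)}|u(x)|\le K\|e^\phi Au\|_\infty+\frac12\|e^\phi u\|_\infty$. Now consider a point where $e^\phi|u|$ is maximal.

(b) Consider paths whose steps have maximum norm $1$. Let $d_*$ be the path distance in which the steps inside $D^{\rho+1}$ cost nothing and the others cost $1$. The diameters of the components of $D^{\rho+1}$ add up to at most $7n\rho$, so $d_*(x,y)\ge|x-y|-7n\rho$. Put $\phi=-m'd_*(x,\cdot)$.

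Let $V$ be a connected component of $D^\rho$, and let $\partial V$ be the set of endpoints of the edges leaving $V$. Then $\phi$ is constant on $V\cup\partial V$, and the hypothesis applied to $\one_Vu$ gives
\[
\|e^\phi\one_Vu\|_\infty\le R\|e^\phi A_\lambda u\|_\infty+CRK^2\max_{z\in\partial V}e^{\phi(z)}|u(z)| .
\]
For $z\in\partial V$ and $y\in D$ we have $d_*(z,y)\le|z-y|-\rho$. Hence part (a), with the weight $e^{-m'|z-\cdot|}$, yields
\[
e^{\phi(z)}|u(z)|\le2K\|e^\phi A_\lambda u\|_\infty+3K^2e^{-m'\rho}\|e^\phi\one_Du\|_\infty .
\]
As $CRK^4e^{-m'\rho}\le\frac12$, we obtain $\|e^\phi\one_Du\|_\infty\le CRK^3\|e^\phi A_\lambda u\|_\infty$. By (a) again, $|u(x)|\le CRK^5\|e^\phi A_\lambda u\|_\infty$, which implies the claim.
\end{proof}

\begin{prop}\label{prop-msa}
Let $E_0$ be a non-critical band edge satisfying \textup{(H)}. There are $\delta_0,\zeta>0$ with the following property. If $0<\delta\le|E-E_0|\le\delta_0$ and $n\ge n_\delta:=\lceil\log^2\delta\rceil^\kappa$, then a cube of radius $n$ is $n_\delta^{-1/4}$-good with probability at least $1-e^{-n^\zeta}$.
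\end{prop}

\begin{proof}
Take $\zeta\le1/(4\kappa)$ as in Theorem \ref{th-ini}. In the setting above, assume that cubes of radius $n$ are $m$-good with probability at least $1-e^{-n^\zeta}$. We claim that cubes of radius $N$ are $m'$-good with probability at least $1-e^{-N^\zeta}$.

For $l\in Z$ we have $|s(E,l)|\ge c|E-E_0|>K^{-2}$. The zeros of $s(E,\cdot)$ are simple, so (H) gives $\PP\{|s(E,l_e)|<K^{-2}\}\le CK^{-2\tau}$. Cubes of radius $n$ whose centers are at mutual distances at least $2n+2$ are independent. The probability that $\TT$ contains $n$ such cubes, none of them good, is at most $(|\TT|e^{-n^\zeta})^n\le e^{-n}$. Outside these events, $\Omega_D$ occurs for one of at most $e^{Cn\log n}$ sets $D$.

By Theorem \ref{th-weg}, outside an event of total probability $e^{-n^{1/3}}\le e^{-N^\zeta}$ we may therefore apply Lemma \ref{lem-glue}(b) with $\lambda=0$, $R=\exp(n^{5d+10})$ and $\rho=n^{5d+11}$. Since $8n\rho\le\sqrt N$, the claim follows.

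Now let $n_0=\lceil\log^2|E-E_0|\rceil$. Every scale $n\ge n_\delta$ is reached by such steps from some $n_1\in[n_0,n_0^\kappa]$, where Theorem \ref{th-ini}(b) applies. The total loss in $m$ is at most $2n_1^{-1/3}$, so $m$ stays above $n_1^{-1/4}\ge n_\delta^{-1/4}$.
\end{proof}

\section{Proof of Theorem \ref{th-weg} (Wegner estimate)}\label{sec-weg}

We start with the substitute for monotonicity. Let $\square=\{v,v+h_1,v+h_2,v+h_1+h_2\}$ be a plaquette, $\Gamma$ the set of edges meeting it, and $X$ the set of their endpoints. Each vertex of $X\setminus\square$ is adjacent to exactly one vertex of $\square$. For a matrix $M$, we denote by $M^{[V]}$ the matrix obtained by deleting the rows and columns indexed by $V$.

\begin{lemma}\label{lem-det}
There are sets $O,O'\subset S$ of positive $\mu$-measure, independent of $E$ and $n$, with the following property. Fix the lengths outside $\Gamma$, with $s(E,l_e)\neq0$, and a complex symmetric matrix $W$ whose rows indexed by $\square$ vanish. Fix $l_e\in O$ and $l'_e\in O'$ for $e\in\Gamma$. For $Y\subset\Gamma$ let $M_Y=A+W$, where $A$ is taken with the lengths $l'_e$ on $Y$ and $l_e$ on $\Gamma\setminus Y$. Then
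\[
|\det M_Y^{[w]}|\le K^C\cM,\qquad\cM:=\max_{Y'\subset\Gamma}|\det M_{Y'}|,
\]
for all $Y\subset\Gamma$ and $w\in X$.
\end{lemma}

\begin{proof}
Replacing $l$ by $l'$ on an edge $e$ adds to $A$ a matrix $\Delta_e$ with the single block $\left(\begin{smallmatrix}\beta&\gamma\\\gamma&\beta\end{smallmatrix}\right)$. Omitting the argument $E$, one computes
\[
\beta=\frac{s(l-l')}{s(l)s(l')},\qquad\gamma=\frac1{s(l)}-\frac1{s(l')},\qquad\beta^2-\gamma^2=\frac{4E\,s\big(\frac{l-l'}2\big)^2}{s(l)s(l')} .
\]
If $S$ is finite, let $O$ and $O'$ be two different atoms. Otherwise let them be small neighborhoods in $S$ of two points $l,l'$ such that $s(E_0,\cdot)$ does not vanish at $l$, $l'$ and $l-l'$. In both cases, on $O\times O'$ each of the quantities $s(l)$, $s(l')$, $\beta$, $\beta^2-\gamma^2$ has a constant sign and modulus at least $c|E-E_0|^2\ge cK^{-2}$. For the four sides of $\square$ this gives
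\[
\Big|\prod\beta_e-\prod\gamma_e\Big|\ge\prod\big||\beta_e|-|\gamma_e|\big|\ge K^{-C}.
\]

Write $M=M_\emptyset$. For $V\subset X\setminus\square$, let $\Gamma_V$ consist of the sides of $\square$ and the edges joining $V$ to $\square$. The polynomial $\det(M+\sum_{e\in\Gamma_V}t_e\Delta_e)$ has degree at most $|\square\cup V|=|\Gamma_V|$, since the variables occur only in the rows indexed by $\square\cup V$. As in the Combinatorial Nullstellensatz \cite{Al}, the alternating sum of its values on $\{0,1\}^{\Gamma_V}$ is therefore, up to sign, the coefficient of $\prod_{e\in\Gamma_V}t_e$. This coefficient equals
\[
\det M^{[\square\cup V]}\cdot2\Big(\prod_{\text{sides}}\beta_e-\prod_{\text{sides}}\gamma_e\Big)\prod_{\text{other }e\in\Gamma_V}\beta_e .
\]
Indeed, in a multilinear term each vertex of $V$ must use its diagonal entry. On $\square$ there remain the two ways of assigning to each vertex an adjacent side, and the two cyclic permutations. Hence $|\det M^{[\square\cup V]}|\le K^C\cM$ for all $V$.

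These minors are the coefficients of the multiaffine polynomial
\[
P(z)=\det\big(M^{[\square]}+\diag(z_w)_{w\in X\setminus\square}\big).
\]
By continuity in $W$ we may assume that $P\not\equiv0$. Choose $z$ maximizing $|P|$ on the closed unit polydisc. Then $|P(z)|\le K^C\cM$. By Cauchy's inequalities for the coefficients, the derivatives of $P$ at $z$ are at most $C|P(z)|$. The symmetric matrix $R=(M^{[\square]}+\diag z)^{-1}$ satisfies, for $w\ne w'$ in $X\setminus\square$,
\[
R(w,w)=\frac{\partial_wP}{P},\qquad R(w,w)R(w',w')-R(w,w')^2=\frac{\partial_w\partial_{w'}P}{P}.
\]
So its entries on $X\setminus\square$ are bounded by $C$.

For $t\in\{0,1\}$, the matrix $M_Y+t\one_{\{w\}}$ differs from $\one_\square\oplus R^{-1}$ by a matrix supported in $X\times X$ with entries at most $K^C$. Thus $|\det(M_Y+t\one_{\{w\}})|\le K^C|P(z)|$. The difference of these two determinants is $\det M_Y^{[w]}$.
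\end{proof}

We also need the cone property. On $\Omega_D$, solving the formula for $Au(x\pm h_1)$ for $u(x)$ gives
\begin{equation}\label{eq-cone}
|u(x)|\le CK^2\max_y|u(y)|+C|Au(x\pm h_1)|,
\end{equation}
where $y$ runs over the points with $|y-x|\le2$ and $\pm(y_1-x_1)\in\{1,2\}$.

\medskip\noindent\textbf{Step 1. Reduction to a matrix on $D$.}
For $\lambda\in\{1,\dots,|D|+1\}$, let $\Omega_{D,\lambda}$ be the part of $\Omega_D$ on which $\|u\|_\infty\le K^4\|A_\lambda u\|_\infty$ for all $u$ supported in $D^n$. These events cover $\Omega_D$. Otherwise there would be $u_\lambda$ with $\|u_\lambda\|_\infty=1$ and $\|A_\lambda u_\lambda\|_\infty<K^{-4}$ for each $\lambda$. Lemma \ref{lem-glue}(a) gives $\|\one_Du_\lambda\|\ge c/(K|D|)$. The symmetry of $A$ gives $|\langle u_\lambda,\one_Du_{\lambda'}\rangle|\le2|\TT|K^{-4}$ for $\lambda\ne\lambda'$. So the $|D|+1$ vectors $\one_Du_\lambda\in\RR^D$ would be linearly independent.

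Fix $\lambda$ and write $\Omega=\Omega_{D,\lambda}$. This is a compact set of configurations. On $\Omega$, Lemma \ref{lem-glue}(b) with $\rho=n$ shows that $G=A_\lambda^{-1}$ exists and
\begin{equation}\label{eq-G}
|G(x,y)|\le e^{8n^2}e^{-m'|x-y|}.
\end{equation}
Let $\Psi:\RR^D\to\RR^\TT$ be the restriction of $G$, and let $F=\lambda^{-1}-\one_DG\one_D$, a symmetric matrix on $\RR^D$. Then
\begin{equation}\label{eq-F}
A\Psi=\lambda F,\qquad A^{-1}=G+\Psi F^{-1}\Psi^{\top}\quad\text{if $F$ is invertible}.
\end{equation}

\medskip\noindent\textbf{Step 2. Layers.}
Put $\rho=n^3$ and $\Theta=\exp(n^{5/2})$. For large $n$, any factor $e^{Cn^2}$ is less than $\Theta^{1/4}$, and $e^{m'\rho/2}$ exceeds any fixed power of $\Theta$.

Cut $\TT$ into slabs of thickness $\rho$ orthogonal to $h_1$. Let $B_0$ be the union of the slabs meeting $D$ and of their neighbors. Obtain $B_{j+1}$ from $B_j$ by adding the neighboring slabs. We use $j\le j_*:=n^{5d+4}$. The total thickness of $B_j$ is at most $Cn^4(j+1)$, so $U_j=\TT\setminus B_j$ is not empty. Let $\cF_j$ be generated by the lengths of the edges meeting $B_j$. For $\omega\in\Omega$ define a positive definite form on $\RR^D$, identified with its matrix, by
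\[
Q^\omega_j(\xi)=\|\one_{U_j}\Psi^\omega\xi\|^2+e^{-n^5(j+1)}\|\xi\|^2 .
\]

Let $\omega,\omega'\in\Omega$ agree on the edges meeting $B_j$. Then $\Delta=A^{\omega'}-A^\omega$ is supported in $U_j\times U_j$, and
\begin{equation}\label{eq-res}
\Psi^{\omega'}=\Psi^\omega-G^{\omega'}\Delta\Psi^\omega,\qquad F^{\omega'}-F^\omega=(\Psi^{\omega'})^\top\Delta\Psi^\omega .
\end{equation}
By \eqref{eq-G}, it follows that
\begin{equation}\label{eq-comp}
Q_j^{\omega'}\le\Theta Q_j^\omega,\qquad-\Theta Q_j^\omega\le F^{\omega'}-F^\omega\le\Theta Q_j^\omega .
\end{equation}
Next, let $u$ be the restriction of $\Psi\xi$ to $\{x:\dist(x,B_j)\ge2\}$. Then $A_\lambda u$ is supported within distance $2$ of $B_j$ and involves only values of $\Psi\xi$ on $U_j$. Applying $G$, we get for $x\in U_j$
\begin{equation}\label{eq-out}
|\Psi\xi(x)|\le\Theta e^{-m'\dist(x,B_j)}\|\one_{U_j}\Psi\xi\|,\qquad\text{and hence}\quad Q_{j+1}^\omega\le\Theta^{-30}Q_j^\omega .
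\end{equation}

The eigenvalues of $F$ \emph{relative to} a positive definite form $Q$ are those of $Q^{-1/2}FQ^{-1/2}$. Let $\#(F,Q)$ be the number of them in $[-1,1]$. It equals the number of non-positive eigenvalues of $F-Q$ minus the number of negative eigenvalues of $F+Q$. By the min-max principle,
\begin{equation}\label{eq-count}
\#(F,Q)\le\#(F',Q')\quad\text{if}\quad\pm(F'-F)\le Q'-Q .
\end{equation}
For an arbitrary configuration $\omega$, let $\nu_j(\omega)$ be the maximum of $\#(F^{\omega'},\Theta^6Q_j^{\omega'})$ over all $\omega'\in\Omega$ that agree with $\omega$ on the edges meeting $B_j$. Put $\nu_j(\omega)=0$ if there is no such $\omega'$. This function is upper semicontinuous and $\cF_j$-measurable, and $|D|\ge\nu_0\ge\nu_1\ge\cdots$. In Steps 3 and 4 we prove that
\begin{equation}\label{eq-drop}
\PP\{\nu_{j+1}<\nu_j\mid\cF_j\}\ge n^{-4d-2}\quad\text{on the event }\{\nu_j\ge1\}.
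\end{equation}

\medskip\noindent\textbf{Step 3. Where to resample.}
Fix the lengths of the edges meeting $B_j$, with $\nu_j=\nu\ge1$. All configurations below have these lengths. Let $\cN$ be the event $\{\nu_{j+1}=\nu\}$. Fix a reference configuration $\omega_0\in\Omega$, and put $Q=Q_j^{\omega_0}$ and $\varepsilon=\Theta^{-10}$. We first show:
\begin{itemize}
\item[($*$)] if $\omega\in\Omega\cap\cN$, then, relative to $Q$, exactly $\nu$ eigenvalues of $F^\omega$ lie in $[-\varepsilon,\varepsilon]$, and the others have modulus greater than $\Theta^5$.
\end{itemize}
Indeed, $\#(F^\omega,\Theta^5Q)\le\#(F^\omega,\Theta^6Q^\omega_j)\le\nu$. On the other hand, some $\omega'\in\Omega$ agrees with $\omega$ on the edges meeting $B_{j+1}$ and has $\#(F^{\omega'},\Theta^6Q_{j+1}^{\omega'})=\nu$. By \eqref{eq-comp} and \eqref{eq-count}, $\#(F^\omega,(\Theta^6+\Theta)Q_{j+1}^{\omega'})\ge\nu$. The last form is at most $\varepsilon Q$, by \eqref{eq-out} and \eqref{eq-comp}.

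Among the functionals $\xi\mapsto\Psi^{\omega_0}\xi(x)$, $x\in U_j$, choose a basis of their span with maximal volume. It is given by at most $|D|$ points $x_i$. By Cramer's rule,
\begin{equation}\label{eq-basis}
\max_{x\in U_j}|\Psi^{\omega_0}\xi(x)|\le|D|\max_i|\Psi^{\omega_0}\xi(x_i)|\quad\text{for all }\xi .
\end{equation}
Let $\cY$ be the set of vertices $v$ that lie within distance $\rho$ of some $x_i$ and satisfy $3\le\dist(v,B_j)\le\rho/2$. It depends only on the lengths fixed so far and on $\omega_0$, and $|\cY|\le Cn^{4d+1}$.

Let $\omega\in\Omega\cap\cN$. By ($*$) there is $\xi$ with $Q(\xi)=1$ and $F^\omega\xi=tQ\xi$, where $|t|\le\varepsilon$. We claim that
\begin{equation}\label{eq-v}
|\Psi^\omega\xi(v)|\ge e^{-Cn^2}\quad\text{for some }v\in\cY .
\end{equation}
Put $u=\Psi^\omega\xi$. By \eqref{eq-F} and \eqref{eq-comp}, $\|A^\omega u\|\le\Theta$ and $\|\one_{U_j}u\|^2\le\Theta$. Starting in $D$, at most $Cn^4(j+1)$ applications of \eqref{eq-cone} lead into $U_j$. Hence $\xi=A^\omega u+\lambda\one_Du$ has norm at most $\exp(Cn^{9/2}(j+1))$, and the second term in $Q(\xi)$ is at most $\frac12$. By \eqref{eq-basis}, $|\Psi^{\omega_0}\xi(x_i)|\ge K^{-1}$ for some $i$.

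Express $\Psi^{\omega_0}\xi(x_i)$ through $\one_{U_j}u$ by \eqref{eq-res}. By \eqref{eq-G}, the points farther than $\rho/2$ from $x_i$ contribute less than $K^{-1}/2$. So $|u(v)|\ge e^{-Cn^2}$ for some $v\in U_j$ with $|v-x_i|\le\rho/2$. Now $A^\omega u=0$ on $U_j$, and the components of $U_j$ have thickness at least $\rho$. After at most two applications of \eqref{eq-cone} in the direction pointing away from $B_j$, we may thus assume that $\dist(v,B_j)\ge3$ and $|v-x_i|\le\rho$. Finally, \eqref{eq-out} forces $\dist(v,B_j)\le\rho/2$. This proves \eqref{eq-v}.

\medskip\noindent\textbf{Step 4. Resampling removes an eigenvalue.}
Keep $\omega$, $\xi$ and $v$, and let $\square$, $\Gamma$, $X$ be attached to $v$ as in Lemma \ref{lem-det}. Note that $X\subset U_j$. Let $\omega'\in\cN$ differ from $\omega$ only on $\Gamma$.

Then $\omega'\in\Omega$. Indeed, since $\nu_{j+1}(\omega')\ge1$, the configuration $\omega'$ agrees with some element of $\Omega$ on the edges meeting $B_{j+1}$. Each condition defining $\Omega$ either involves only such edges, or does not involve $\Gamma$.

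So ($*$) applies to $\omega'$. Split $\xi=\xi'+\xi''$ according to the small and the large eigenvalues of $F^{\omega'}$ relative to $Q$. Since $\pm(F^{\omega'}-F^\omega)\le2\Theta Q$, we have $Q(\xi'')^{1/2}\le3\Theta^{-4}$, and thus $|\Psi^{\omega'}\xi''|\le\Theta^{-3}$ on $U_j$. By \eqref{eq-v} and \eqref{eq-res}, $|\Psi^{\omega'}\xi(w)|\ge e^{-Cn^2}$ for some $w\in X$. Therefore
\[
|\Psi^{\omega'}\xi'(w)|\ge\Theta^{-1},\qquad Q(\xi')\le1 .
\]
Let $W=\lambda\one_D-(\lambda^{-1}+i\varepsilon Q)^{-1}$. This is a complex symmetric matrix supported in $D\times D$, and it does not depend on $\omega'$. As in \eqref{eq-F},
\[
(A^{\omega'}+W)^{-1}=G^{\omega'}+\Psi^{\omega'}(F^{\omega'}+i\varepsilon Q)^{-1}(\Psi^{\omega'})^\top .
\]
Let $\xi_k$ be $Q$-orthonormal relative eigenvectors of $F^{\omega'}$, with eigenvalues $t_k$. Keeping the terms with $|t_k|\le\varepsilon$ and using the Cauchy--Schwarz inequality, we get
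\[
-\Im\,(A^{\omega'}+W)^{-1}(w,w)=\sum_k\frac{\varepsilon\,(\Psi^{\omega'}\xi_k(w))^2}{t_k^2+\varepsilon^2}\ge\frac{\Theta^{-2}}{2\varepsilon}=\frac{\Theta^8}2 .
\]

Now choose any $l_e\in O$ and $l'_e\in O'$ for $e\in\Gamma$. The $2^{|\Gamma|}$ configurations of Lemma \ref{lem-det} cannot all lie in $\cN$. Otherwise, for the one with the largest determinant, the lemma and Cramer's rule would give $|(A^{\omega'}+W)^{-1}(w,w)|\le K^C<\Theta^8/2$ for all $w\in X$.

Let $\omega^v$ be obtained from $\omega$ by resampling the lengths on $\Gamma$. If all $l_e,l'_e$ are drawn independently from $\mu$, each of these $2^{|\Gamma|}$ configurations is distributed as $\omega^v$. Hence
\[
\PP\{\omega^v\notin\cN\mid\omega\}\ge\big(\mu(O)\mu(O')/2\big)^{|\Gamma|}=c .
\]
The event $\cN$ depends only on the edges meeting $B_{j+1}$, and every element of $\cN$ agrees on these edges with an element of $\Omega\cap\cN$. So the last bound holds for every $\omega\in\cN$, with some $v\in\cY$. Resampling preserves the conditional law $\PP'=\PP(\cdot\mid\cF_j)$. Consequently
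\[
c\,\PP'(\cN)\le\sum_{v\in\cY}\PP'\{\omega^v\notin\cN\}=|\cY|\,\big(1-\PP'(\cN)\big),
\]
which implies \eqref{eq-drop}.

\medskip\noindent\textbf{Step 5. Conclusion.}
By \eqref{eq-drop}, the expectation of $2^{\nu_j}\one_{\{\nu_j\ge1\}}$ is multiplied at each step by at most $1-n^{-4d-2}/2$. Hence
\[
\PP\{\nu_{j_*}\ge1\}\le2^{|D|}\exp(-n^{d+2}/2).
\]
If $\omega\in\Omega$ and $\nu_{j_*}=0$, then $\|F^{-1}\|\le e^{n^5(j_*+1)}$. By \eqref{eq-F}, $\|u\|_\infty\le\exp(n^{5d+10})\|Au\|_\infty$ for all $u$. Summing over $\lambda$ completes the proof. \qed

\section{Proof of Theorem \ref{th-ini} (initial scale estimate)}\label{sec-ini}

Call $e$ a \emph{Dirichlet edge} if $l_e\in Z$. A \emph{Dirichlet cluster} is a connected component of the graph formed by these edges. For $e=vw$ put
\[
\sigma_e=\sign\eta(E_0,l_e),\qquad\nabla_eu=u(v)-\sigma_eu(w).
\]
Put $b_e=|a|$ on Dirichlet edges, and $b_e=(|\eta(E_0,l_e)|-1)/|s(E_0,l_e)|$ on the others. Define the non-negative forms
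\[
\cB(u)=\sum_{l_e\notin Z}\frac{(\nabla_eu)^2}{|s(E_0,l_e)|}+\sum_{e=vw}b_e\big(u(v)^2+u(w)^2\big),\qquad
\cR(u)=\sum_{l_e\in Z}\frac{(\nabla_eu)^2}{|s(E,l_e)|},
\]
and $\cW=\cB+\cR$. In $\cW$, each $(\nabla_eu)^2$ has a coefficient at least $c$.

Let $0<|E-E_0|\le\delta$, and let $\Lambda$ be a cube of radius $n\le\delta^{-c_0}$, where $c_0>0$ is small. We work on the event
\begin{equation}\label{eq-sep}
\text{no edge meeting $\Lambda$ has }0<\dist(l_e,Z)<\delta^{1/4}.
\end{equation}
By (H), it fails with probability at most $Cn^d\delta^{\tau/4}$.

On non-Dirichlet edges $|s(E_0,l_e)|\ge c\delta^{1/4}$, so replacing $E$ by $E_0$ changes their contributions to $A$ by $O(\delta^{1/2})$. If $Z\neq\emptyset$, then $E_0>0$, $a\ne0$ and $\varsigma=\varsigma(E_0)=\sign a$. On Dirichlet edges,
\[
\cos l_e\sqrt E=\sigma_e+O(|E-E_0|^2),\qquad s(E,l_e)=\sigma_el_e\frac{E-E_0}{2E_0}\,\big(1+O(\delta)\big).
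\]
Together with \eqref{eq-form}, this shows that, as forms on $\ell^2(\Lambda)$,
\[
\varsigma A=\cB\pm\cR+O(\delta^{1/2}),
\]
where the sign depends only on the side of $E_0$ on which $E$ lies.

Let $\Pi$ be the orthogonal projection onto $\ker\cR$ in $\ell^2(\Lambda)$. Summing $\nabla_eu$ along paths in each Dirichlet cluster gives $\|u-\Pi u\|^2\le Cn^{2d}\delta\,\cR(u)$. Since $\|\cB\|\le C\delta^{-1/4}$, it follows that $\cB(u-\Pi u)\le\frac14\cR(u)$. Put $T=1$ for the plus sign and $T=2\Pi-1$ for the minus sign. In the second case,
\[
\langle Tu,(\cB-\cR)u\rangle=\cB(\Pi u)-\cB(u-\Pi u)+\cR(u)\ge\tfrac12\cB(u)-2\cB(u-\Pi u)+\cR(u).
\]
So in both cases $T$ is orthogonal and
\begin{equation}\label{eq-coer}
\varsigma\langle Tu,Au\rangle\ge\tfrac12\cW(u)-C\delta^{1/2}\|u\|^2,\qquad u\in\ell^2(\Lambda).
\end{equation}

\medskip\noindent\textbf{Part (a).}
Since $u$ vanishes outside $\Lambda$, we have $\|u\|^2\le Cn^2\cW(u)$. By \eqref{eq-coer}, on the event \eqref{eq-sep} the operator on the edges meeting $\Lambda$, with Dirichlet conditions at the outer vertices, has no eigenvalue in $J_\delta$. In any case it has at most $Cn^d$ eigenvalues there.

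The measure $J\mapsto\EE\tr\chi_0\one_J(H)$ is almost surely the vague limit of the eigenvalue counting measures, per vertex, of the Dirichlet restrictions of $H$ to growing cubes \cite[Section 2.4]{LPPV}. Impose Dirichlet conditions on a grid of coordinate hyperplanes that cuts such a cube into cubes of radius $n$. The rank of this perturbation is $O(1/n)$ per vertex, and so is the number of edges inside the hyperplanes. As $J_\delta$ is open, we obtain
\[
\EE\tr\chi_0\one_{J_\delta}(H)\le C(n^{-1}+n^d\delta^{\tau/4}).
\]
It remains to take $n=\lfloor\delta^{-c_0}\rfloor$ with $c_0$ small.

\medskip\noindent\textbf{Part (b).}
Now $|E-E_0|=\delta$ and $E_0$ is not critical; in particular $a\ne0$. Let $r=\lfloor n^\theta\rfloor$ with a small $\theta>0$, and let $p=(3d+1)/\tau$. A plaquette is \emph{frustrated} if the product of the $\sigma_e$ over its sides is $-1$. A vertex $x$ is \emph{pinned} if a path of Dirichlet edges joins it to a frustrated plaquette of Dirichlet edges, all inside $\Lambda_r(x)$. For each $x$, each of the following statements fails with probability at most $Ce^{-cr}$.
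\begin{enumerate}
\item[(1)] $\Lambda_r(x)$ contains a frustrated plaquette or an edge with $b_e\ge c$.
\item[(2)] Either $x$ is pinned, or its Dirichlet cluster lies in $\Lambda_r(x)$.
\item[(3)] $\Lambda_{r^3}(x)$ contains at most $r$ edges with $0<\dist(l_e,Z)<r^{-p}$.
\end{enumerate}

Statement (1) is clear unless $b_e=0$ almost surely. In that case $\mu(Z)=0$ and $|\eta(E_0,\cdot)|=1$ on $S$. As $\eta(E_0,\cdot)$ is analytic and non-constant, $S$ is finite, and so $Z=\emptyset$. Since (i) is excluded, both signs $\sigma_e$ occur, and plaquettes are frustrated with positive probability.

If $\mu(Z)<p_c$, statement (2) is the exponential decay of the cluster radius in subcritical percolation \cite[Theorem 5.4]{Gr}. Otherwise both $\mu(Z_\pm)$ are positive, since (ii) is excluded. Reveal successively the edges inside $\Lambda_i(x)$ for $i=0,2,4,\dots$. If the cluster has reached a point $y$ with $|y-x|=i$, take an edge leading outwards from $y$, and a plaquette attached to its other end in $\Lambda_{i+2}(x)\setminus\Lambda_i(x)$. These five edges are unrevealed. With probability at least $c$ they are Dirichlet edges and the plaquette is frustrated. This proves (2).

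By (H), statement (3) fails with probability at most $(Cr^{3d}r^{-p\tau})^r\le e^{-r}$.

Assume \eqref{eq-sep}, and (1)--(3) for all $x$ within distance $1$ of $\Lambda$. Since $\log(1/\delta)\ge cn^{1/(2\kappa)}$, this has probability at least $1-e^{-n^\zeta}$ for some $\zeta>0$. Let $\cP$ be the set of pinned vertices. On a frustrated plaquette, $2|u|\le\sum|\nabla_eu|$. Summing along the paths provided by (1) and by the definition of $\cP$, we obtain
\begin{equation}\label{eq-poin}
\|u\|^2+\delta^{-1}\|\one_\cP u\|^2\le Cr^{2d}\,\cW(u),\qquad u\in\ell^2(\Lambda).
\end{equation}
Also $\Pi u=0$ on $\cP$, so $|Tu|=|u|$ there.

We finish with a Combes--Thomas argument. Call an edge meeting $\Lambda$ \emph{stiff} if it is of the kind counted in (3), or if it is a Dirichlet edge with an endpoint outside $\cP$. By (2) and (3), connected sets of stiff edges have diameter at most $r+2r(r+1)<r^3$. Fix $x\in\Lambda$, and let $d_*(y)$ be the least number of non-stiff edges on a path from $x$ to $y$. Then $d_*(y)\ge r^{-3}|x-y|-1$. Put $\vartheta=r^{-p-2d-1}$ and $A'=e^{-\vartheta d_*}Ae^{\vartheta d_*}$.

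The entries of $A'-A$ vanish on stiff edges. They are $O(\vartheta r^p)$ on the other non-Dirichlet edges, and $O(\vartheta/\delta)$ on the other Dirichlet edges, whose endpoints lie in $\cP$. By \eqref{eq-poin},
\[
|\langle Tu,(A'-A)u\rangle|\le C\vartheta\big(r^p\|u\|^2+\delta^{-1}\|\one_\cP u\|^2\big)\le\tfrac18\cW(u).
\]
With \eqref{eq-coer} and \eqref{eq-poin} this gives $\|u\|\le Cr^{2d}\|A'u\|$. Replacing $u$ by $e^{-\vartheta d_*}u$, we find
\[
|u(x)|\le Cr^{2d}n^{d/2}\max_y\exp\big(-\vartheta r^{-3}|x-y|\big)|Au(y)| .
\]
For small $\theta$ we have $\vartheta r^{-3}\ge2n^{-1/4}$. Finally, $|s(E,l_e)|\ge c\delta\ge e^{-2\sqrt n}$ on the edges meeting $\Lambda$. Hence $\Lambda$ is $2n^{-1/4}$-good. \qed

\section{Proof of Theorem \ref{th-main}}

We use some standard facts, valid uniformly for energies in a bounded interval $I$. On each edge, the vertex values and the $H^1$ norm of a solution are controlled by its $L^2$ norm. Conversely, the $L^2$ norm is at most $C(1+|s(E,l_e)|^{-1})$ times the larger of the moduli of the vertex values. One has $\tr\chi_x\one_I(H)\le C$. The Dirichlet restriction $H_\Lambda$ to the edges meeting a cube $\Lambda$ has at most $C|\Lambda|$ eigenvalues in $I$. Finally, for spectrally almost every $E$ there is a non-zero polynomially bounded solution \cite{LSS}.

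\medskip\noindent\textbf{The energy $E_0$.}
Let $f\in\ker(H-E_0)$ have vertex values $u$. On Dirichlet edges $\nabla_eu=0$ automatically. Writing $\langle f,(H-E_0)f\rangle=0$ as a sum over the edges gives $\cB(u)=0$. So $\nabla_eu=0$ on all edges, $|u|$ is constant, and hence $u=0$. Therefore
\begin{equation}\label{eq-flat}
f_e=j_e\,s(E_0,\cdot),\qquad\text{with }j_e=0\text{ unless }l_e\in Z .
\end{equation}
This holds at every band edge. Such a function on $e=vw$ contributes $j_e(\one_{\{v\}}-\sigma_e\one_{\{w\}})$ to the sums of outgoing derivatives. In particular, the restriction of $f$ to a Dirichlet cluster again lies in $\ker(H-E_0)$.

Let $E_0$ be non-critical. We must approximate by compactly supported eigenfunctions any such $f$ that lives on the infinite clusters. By statement (2) of Section \ref{sec-ini} and the Borel--Cantelli lemma, for large $R$ all vertices of these clusters in $\Lambda_{3R}(0)$ are pinned, with $r=\lfloor\log^2R\rfloor$. Multiply the $j_e$ by a $1/R$-Lipschitz cutoff that equals $1$ on $\Lambda_R(0)$ and vanishes outside $\Lambda_{2R}(0)$. The errors in the vertex conditions have $\ell^2$ norm at most $C\|f\|/R$. A unit error at a pinned vertex $x$ is cancelled by a function of the form \eqref{eq-flat} with $|j_e|\le C$, supported in $\Lambda_r(x)$: carry the error along a path to the frustrated plaquette, and then around it. The total correction has norm at most $Cr^d\|f\|/R$, which tends to $0$. This proves the assertion on $\ker(H-E_0)$.

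\medskip\noindent\textbf{Part (a): the other energies.}
We eliminate the energy by a spectral reduction in the manner of \cite{BK,GK}. Let $I=(E_0-\delta_0,E_0+\delta_0)$ and $I_\delta=\{E\in I:|E-E_0|\ge\delta\}$. Let
\[
n\ge n_\delta,\qquad m=n_\delta^{-1/4},\qquad K=e^{\sqrt n},\qquad L=5n^2,
\]
so that $mn\ge n^{3/4}$. Suppose that $\Lambda_n(y)$ is $m$-good at $E'$ and that $|E-E'|\le K^{-6}$. The entries of $A$ at the two energies differ by at most $CK^{-2}$, so \eqref{eq-good} holds at $E$ with the constant $2K$. Applying it to the vertex values of a solution $f$ at energy $E$, restricted to the cube, we get
\begin{equation}\label{eq-reg}
\|\chi_yf\|\le e^{-mn/2}\max_{|z-y|\le n+1}\|\chi_zf\| .
\end{equation}

Choose a $K^{-6}$-net in $I_\delta$ with at most $CK^6$ points. Let $\cA_n(x)$ be the event that the following two statements hold.
\begin{itemize}
\item For each net point there is $i\in\{1,\dots,n\}$ such that all cubes $\Lambda_n(z)$ with $|z-x|\in\{4ni,4ni+1\}$ are $m$-good.
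\item For each net point within $2K^{-6}$ of $\spec H_{\Lambda_L(x)}$, all cubes $\Lambda_n(y)$ with $2L\le|y-x|\le L^2$ are $m$-good.
\end{itemize}
In the first statement, the $n$ shells are independent, and each fails with probability at most $1/e$ by Proposition \ref{prop-msa}. The second statement concerns at most $CL^d$ net points, which are independent of the cubes in question. Hence $\cA_n(x)$ fails with probability at most $CK^6e^{-n}+CL^{3d}e^{-n^\zeta}$.

On $\cA_n(x)$, every solution $f$ at an energy $E\in I_\delta$ obeys the alternative
\begin{equation}\label{eq-alt}
\|\chi_xf\|\le e^{-mn/4}\max_{|z-x|\le L}\|\chi_zf\|,\quad\text{or}\quad\eqref{eq-reg}\text{ holds for }2L\le|y-x|\le L^2 .
\end{equation}
To see this, suppose that the first inequality fails. Take the shell provided for the net point nearest to $E$, and cut $f$ off smoothly inside the edges leaving $\Lambda_{4ni}(x)$. By \eqref{eq-reg}, the resulting function shows that
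\[
\dist(E,\spec H_{\Lambda_L(x)})\le CL^de^{-mn/4}\le K^{-6}.
\]
So the second statement applies to this net point.

Almost surely, for all $x$ and all rational $\delta$, the event $\cA_n(x)$ occurs for all large $n$. Let $f$ be a polynomially bounded solution with $E\in I_\delta$ and $\chi_xf\ne0$. For large $n$ the first inequality in \eqref{eq-alt} fails. Given a distant $y$, choose $n$ with $4L\le|y-x|\le L^2/2$, and iterate \eqref{eq-reg} $\lfloor|y-x|/(2n+2)\rfloor$ times. This gives $\|\chi_yf\|\le e^{-m|y-x|/5}$ when $|y-x|$ is large. Thus the spectrum in $I$ is pure point, and the eigenfunctions with $E\ne E_0$ decay exponentially.

Let $(f_k)$ be an orthonormal basis of eigenfunctions for $I\setminus\{E_0\}$. Then
\[
\cC_I(x,y)\le\sum_k\|\chi_xf_k\|\,\|\chi_yf_k\|\le C .
\]
For large $|x-y|$ take $n=\lfloor|x-y|^{1/3}\rfloor$ and $\delta=\exp(-n^{1/(4\kappa)})$. Then $n\ge n_\delta$ and $2L\le|x-y|\le L^2$. On $\cA_n(x)$, by \eqref{eq-alt}, the eigenvalues in $I_\delta$ contribute to the sum at most
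\[
e^{-mn/4}\sum_{|z-x|\le2L^2}\tr\chi_z\one_I(H)\le CL^{2d}e^{-n^{3/4}/4}.
\]
The eigenvalues in $J_\delta$ contribute at most $C\delta^c$ in expectation, by the Cauchy--Schwarz inequality and Theorem \ref{th-ini}(a). This proves \eqref{eq-sdl}, with a smaller $\zeta$.

\medskip\noindent\textbf{Part (b).}
Let $E_0$ be critical, let $R$ be large, and write $\Lambda=\Lambda_R(0)$. We claim that, with probability at least $cR^{1-d}$, there is a function $\psi$ on the edges meeting $\Lambda$ that solves $-\psi''=E_0\psi$, satisfies the vertex conditions in $\Lambda$, and has $|\psi(0)|=1$ and $\|\psi\|\le R^C$.

Let $\sigma$ be the value of $\eta(E_0,\cdot)$ on $S$ in case (i), and the almost sure sign of the Dirichlet edges in case (ii). Put $u_0(x)=\sigma^{x_1+\dots+x_d}$. In case (i) we have $Au_0=0$, and the claim follows.

In case (ii), the Dirichlet cluster of $0$ leaves $\Lambda$ with probability at least $cR^{1-d}$, because $\mu(Z)\ge p_c$ \cite[Theorems 6.10 and 6.14]{Gr}. By (H), outside an event of probability $R^{-d}$, all non-Dirichlet edges meeting $\Lambda$ have $|s(E_0,l_e)|\ge R^{-C}$. Minimize the part of $\cB(u)$ coming from the edges meeting $\Lambda$, subject to $u=u_0$ outside $\Lambda$ and $\nabla_eu=0$ on Dirichlet edges. Truncation to $[-1,1]$ preserves the constraints and does not increase $\cB$. So there is a minimizer with $|u|\le1$, and the constraints force $|u(0)|=1$.

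Extend $u$ to each edge as a solution of the differential equation, using a multiple of $\cos t\sqrt{E_0}$ on Dirichlet edges. The errors in the vertex conditions are at most $R^C$. By the Euler--Lagrange equation, they are orthogonal to all functions supported in $\Lambda$ whose $\nabla_e$ vanishes on Dirichlet edges. Hence they can be cancelled in $\Lambda$ by adding functions of the form \eqref{eq-flat} along spanning trees of the clusters, with $|j_e|\le R^C$. This proves the claim.

Cut $\psi$ off smoothly inside the edges leaving $\Lambda$. Then $\psi$ lies in the domain of $H$, and $(H-E_0)\psi$ has norm at most $R^C$ and is supported on edges starting at distance $R$ or $R+1$ from $0$. On one edge starting at $0$, let $\varphi$ be the normalized component of $\psi$ orthogonal to $s(E_0,\cdot)$. Then $\langle\varphi,\psi\rangle\ge c$, and $\varphi\perp\ker(H-E_0)$ by \eqref{eq-flat}.

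Choose $g\in C_c^\infty(I)$ with $0\le g\le1$ and $g=1$ near $E_0$. For small $\delta$,
\[
1=\one_{\{E_0\}}+\one_{J_\delta}+(E-E_0)(g_1+g_2),\qquad g_1=\frac{g\,\one_{\{|E-E_0|\ge\delta\}}}{E-E_0},\quad g_2=\frac{1-g}{E-E_0}.
\]
Inserting this into $\langle\varphi,\psi\rangle$, we find that, with probability at least $cR^{1-d}$,
\begin{equation}\label{eq-last}
c\le R^C\Big(\|\chi_0\one_{J_\delta}(H)\|+\sum_{R\le|y|\le R+1}\big(\delta^{-1}\cC_I(0,y)+\|\chi_0g_2(H)\chi_y\|\big)\Big).
\end{equation}
The function $g_2$ is smooth and equals $(E-E_0)^{-1}$ outside a compact set. By the Combes--Thomas estimate and the Helffer--Sj\"ostrand formula, $\|\chi_0g_2(H)\chi_y\|$ decays faster than any power of $|y|$, uniformly in $\omega$.

Suppose that $\sum_y|y|^p\,\EE\,\cC_I(0,y)<\infty$ for all $p$, and take $\delta=R^{-C'}$ with $C'$ large. By Theorem \ref{th-ini}(a), the right-hand side of \eqref{eq-last} then has expectation $O(R^{-d})$. For large $R$ this contradicts Markov's inequality. \qed

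\end{document}
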